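\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\title{On the consistency of the Strong Inner Model Hypothesis for set forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bs}{\bigskip}
\newcommand{\noi}{\noindent}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\hcard}{\mathrm{hcard}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Nec}{\mathrm{Nec}}
\newcommand{\heading}[1]{\bs\centerline{\emph{#1}}\nopagebreak\bs}

\begin{document}
\maketitle

Friedman, Welch and Woodin \cite{fww} proved that the \emph{Inner Model
Hypothesis (IMH)} of \cite{imh} is consistent relative to large cardinals.
They asked whether the same is true of the \emph{Strong Inner Model
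Hypothesis (SIMH)}, which refutes CH. We show, for each finite $m$, that the
IMH is consistent together with the SIMH for all absolute parameters of size at
most $\aleph_m$ and all set-generic extensions.

\bs

We first recall the two hypotheses. By a \emph{model} we mean a countable
transitive model of ZFC. An \emph{outer model} of $V$ is a model which
includes $V$ and has the same ordinals. The classes of a model, and hence
its inner models, are those definable in it from parameters. The one
exception is that an \emph{arbitrary} outer model may, as in \cite{fww},
carry any countable family of classes satisfying the G\"odel-Bernays axioms.
Write $\hcard(p)$ for the size of the transitive closure of $p$. A set
$p\in V$ is \emph{absolute} if a single formula without parameters defines
$p$ in every outer model that agrees with $V$ on the cardinals
$\le\hcard(p)$.

\bs

\noi
\emph{The SIMH for $V$:} Let $p$ be absolute and let $V^*$ be an arbitrary
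outer model which agrees with $V$ on the cardinals $\le\hcard(p)$. Then every
statement $\varphi(p)$ true in an inner model of $V^*$ is true in an inner
model of $V$.

\bs

\noi
The IMH is the case $p=\emptyset$. For a real $x$, let $M_x$ be the least
model containing $x$.

\begin{thm} (\cite{fww})
If there is a Woodin cardinal below an inaccessible, then $M_x$ satisfies
the IMH for a Turing cone of reals $x$.
\end{thm}

Asper\'o and Friedman noticed that the proof also allows the parameter
$\omega_1$ (see \cite{fww}). It cannot allow $\omega_2$: the models $M_x$
satisfy GCH, whereas the existence of $\omega_2$ distinct reals can be forced
without collapsing cardinals. The case of $\omega_1$ and $\omega_2$ is
therefore the first to bear on the continuum problem, and it is singled out
in \cite{evidence}. Any one instance of it for set forcing is easy to
arrange. The difficulty is to arrange infinitely many, because an iteration of
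$\omega$ forcings, each preserving $\omega_1$ and $\omega_2$, may have no limit
that preserves them.

Call a model $W$ \emph{generic over a real} if it is a set-generic extension
of $L[x]^W$ for some real $x\in W$.

\begin{thm} \label{main}
Let $2\le m<\omega$, and assume that there are $m$ supercompact cardinals
with two inaccessibles above them. Then there is a model $V$ of the IMH with
the following property. Suppose that $p$ is absolute, $\hcard(p)\le\aleph_m$,
$V^*$ is an outer model agreeing with $V$ on the cardinals $\le\hcard(p)$,
and $\varphi(p)$ holds in an inner model of $V^*$. Then $\varphi(p)$ holds in
an inner model of $V$ in each of these cases:\\
(a) $V^*$ is a set-generic extension of $V$.\\
(b) More generally, $V^*$ is generic over a real.\\
(c) $V^*$ is arbitrary and $\hcard(p)\le\aleph_1$.
\end{thm}

In particular, a $\Sigma_1$ statement about $\omega_1,\dots,\omega_m$ which
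can be forced while preserving these cardinals is true in $V$. Thus
$2^{\aleph_0}\ge\aleph_m$ in $V$.

\bs

\noi
\emph{Remark.} In (a) the forcing may have any size and may destroy
stationary sets. The proof shows that in this case $p$ need only be absolute
for set-generic extensions. In (b) the real need not be generic over $V$ in
any sense. Still, Theorem \ref{main} is only a partial answer to the question
of \cite{fww}. The model depends on $m$, and for parameters of size at least
$\aleph_2$ we do not treat all outer models.

\bs

We shall prove a maximality principle in the sense of \cite{sv} and
\cite{hamkins}. For a sentence $\chi$, let $\Nec_k\chi$ be the sentence
``every set forcing which preserves $\aleph_1,\dots,\aleph_k$ forces
$\chi$''. When $k=0$ there is no restriction on the forcing. The sentence
$\Nec_k\chi$ implies $\chi$, and it persists to set-generic extensions with
the same $\aleph_1,\dots,\aleph_k$.

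\begin{thm} \label{max}
Under the hypothesis of Theorem \ref{main} there is a model $V$, generic
over a real, such that the following holds for all $k\le m$ and all $\chi$.
If $\Nec_k\chi$ is true in an outer model of $V$ which is generic over a real
and has the same $\aleph_1,\dots,\aleph_k$ as $V$, then $\Nec_k\chi$ is true
in $V$.
\end{thm}

Gappo and Lietz \cite{gl} obtained the maximality principle for
$\omega_1$-preserving forcing, even with countable ordinal parameters, from a
Woodin cardinal below a measurable. As they point out, a parameter-free
principle of this kind is consistent as a scheme by compactness. That
argument does not yield an $\omega$-model, so the transitivity of $V$ is
essential to the content of our theorems.

\bs

\noi
\emph{Proof of Theorem \ref{main} from Theorem \ref{max}.}
Take $V$ from Theorem \ref{max}. As $V$ is generic over a real, (a) is a
case of (b). By Jensen's coding theorem \cite{bjw}, an arbitrary outer model
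is contained in a model of the form $L_\mu[x]$, $x$ a real, with the same
ordinals and the same $\omega_1$, in which a prescribed one of its classes
is definable. So (c) also reduces to (b), and (c) includes the IMH.

For (b), let $k$ be least with $\hcard(p)\le\aleph_k$ and let $\psi$ be the
absolute definition of $p$. Suppose that $\eta(\cdot,a)$ defines in $V^*$ an
inner model of $\varphi(p)$. Let $\varphi'(p)$ be the first-order statement
that for some $a$, $\eta(\cdot,a)$ defines an inner model which contains $p$
and satisfies $\varphi(p)$. Let $\chi$ be the sentence

\bs

\noi
\emph{$\psi$ has a unique solution $p$, and there is a set of ordinals $E$
such that $p\in L[E]$ and $L[E]\models\varphi'(p)$.}

\bs

\noi
The model $V^*$ is constructible from a set of ordinals, and $p$ is absolute.
Hence $V^*\models\Nec_k\chi$. Therefore $V\models\chi$, and this gives the
required inner model. $\Box$

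\bs

The proof of Theorem \ref{max} has three parts. The first is a preservation
theorem for countable products. The second shows that the forcings we have
to deal with can be taken of size at most $\aleph_m$, at the cost of
increasing the real $x$. The third produces a model $M_y$ over which the
product theorem applies to every cardinal-preserving forcing of that size.
The model $V$ will be generated by $\omega$ mutually generic copies of $M_y$,
each extended so as to meet one requirement.

We use without comment the fact that if $W\subseteq W'\subseteq W''$ are
models and $W''$ is set-generic over $W$, then $W'$ is set-generic over $W$
and $W''$ is set-generic over $W'$ (see \cite{jech}). Forcings may be
preorders. A forcing is \emph{$\tau$-closed} if descending sequences of
length less than $\tau$ have lower bounds. It is \emph{$\tau$-linked} if it
is the union of $\tau$ sets of pairwise compatible conditions.

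\heading{A product theorem}

Let $\kappa$ be inaccessible and let $\theta>\kappa$ be a limit ordinal. Call
$X\prec V_\theta$ \emph{$\kappa$-full} if $|X|<\kappa$, $\kappa\in X$,
$X\cap\kappa\in\kappa$, and the transitive collapse $\pi_X$ maps $X$ onto a
rank $V_{\theta_X}$. These sets come from Magidor's characterisation of
supercompactness \cite{magidor}, and they serve as side conditions in
\cite{mv}. If $X$ is $\kappa$-full, $a\in X$ and $z\subseteq X\cap a$, then:

\bs

\noi
(F1) $z=Z\cap X$ for some $Z\in X$ with $Z\subseteq a$.\\
(F2) If $|z|<X\cap\kappa$, then $z\in X$.

\bs

\noi
Indeed, take $Z=\pi_X^{-1}(\pi_X[z])$. In the situation of (F2), $X$ contains
a map from an ordinal below $X\cap\kappa$ onto $Z$, so $Z\subseteq X$.

A set $S$ of subsets of $V_\theta$ is \emph{stationary} in an extension of
the universe if for every $F:V_\theta\to V_\theta$ in the extension, some
member of $S$ is closed under $F$. Here $V_\theta$ is that of the ground
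model.

Fix an infinite cardinal $\lambda$ and an inaccessible $\rho>\lambda$, and
let $\Gamma$ be the set of ordinals below $\rho$ of cofinality greater than
$\lambda$. Adapting a condition of Shelah \cite{shelah}, we say that a forcing
has the \emph{regressive $\rho$-cc} if for any conditions $p_\alpha$,
$\alpha\in\Gamma$, there are a club $C\subseteq\rho$ and a function $f$ on
$C\cap\Gamma$ such that $f(\alpha)\in V_\alpha$, and $p_\alpha,p_\beta$ are
compatible whenever $f(\alpha)=f(\beta)$. This implies the $\rho$-cc, by
Fodor's lemma. It is preserved by countable products with full support:
intersect the clubs and let $f(\alpha)=\lan f_n(\alpha)\mid n<\omega\ran$.

\begin{thm} \label{product}
Let $\kappa\le\lambda$ be inaccessible. For each limit
$\theta\in(\lambda,\rho)$ let $\cW_\theta$ be a countably complete fine
ultrafilter on the $\kappa$-full subsets of $V_\theta$. For $n<\omega$ let
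$P_n$ have the regressive $\rho$-cc and force that every member of every
$\cW_\theta$ is stationary, and let $\dot A_n$ be a $P_n$-name for a subset of
$\lambda$. Then the full support product of the $P_n$ forces that $\kappa$
is regular in $L[A]$, where $A=\{(n,\xi)\mid\xi\in A_n\}$.
\end{thm}

\noi
\emph{Proof.} Let $\bB_n$ be the Boolean completion of $P_n$. We force with
$\prod_n(\bB_n\setminus\{0\})$. This forcing is $\rho$-cc, and two conditions
are compatible iff they are compatible in each coordinate.

Consider infinitary propositional formulas about $A$, belonging to the
ground model. The formulas ``$\xi\in A_n$'' have rank $0$. For any set
$\Sigma$ of formulas, $\bigwedge_{\Psi\in\Sigma}\neg\Psi$ is a formula, whose
rank is the least ordinal above the ranks of the members of $\Sigma$. All
infinitary Boolean operations can be expressed in this way.

Define $Q^n_\beta\subseteq\bB_n$ by recursion on $\beta$. It consists of all
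meets of sets of elements of the form $\|\xi\in\dot A_n\|$, $q$ or $\neg q$,
where $\xi<\lambda$ and $q\in\bigcup_{\gamma<\beta}Q^n_\gamma$. If
$\beta<\rho$ then $|Q^n_\beta|<\rho$. For a condition $b=\lan b_n\mid
n<\omega\ran$, let $h_\beta(b)$ be the condition whose $n$-th coordinate is
the least element of $Q^n_\beta$ above $b_n$. The next lemma plays the part
of the retagging lemma of \cite{steel}.

\begin{lem} \label{rank}
If $b$ forces a formula $\Phi$ of rank at most $\beta$, then so does
$h_\beta(b)$.
\end{lem}

\noi
\emph{Proof.} We use induction on $\beta$. The atomic case is clear. Let
$\Phi$ be $\bigwedge_{\Psi\in\Sigma}\neg\Psi$, and suppose that some $c\le
h_\beta(b)$ forces some $\Psi\in\Sigma$, of rank $\gamma<\beta$. By
induction $d=h_\gamma(c)$ forces $\Psi$. So $b$ and $d$ are incompatible,
which means that $b_n\le\neg d_n$ for some $n$. As $\neg d_n\in Q^n_\beta$, we
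get $c_n\le h_\beta(b)_n\le\neg d_n$. But $0\ne c_n\le d_n$.
$\Box$ (Lemma \ref{rank})

\bs

Suppose that in some generic extension $L[A]$ contains a cofinal map
$f:\tau\to\kappa$ with $\tau<\kappa$. Since $\rho$ remains a cardinal,
condensation shows that for some $\beta\in(\lambda,\rho)$, $f$ is definable
over $L_\beta[A]$ from $A$ and an ordinal. A first-order assertion about
$(L_\beta[A],\in,A)$ with ordinal parameters is equivalent, for all $A$, to
a propositional formula of rank less than $\rho$. This is the usual induction
on the ramified language, with quantifiers replaced by conjunctions and
disjunctions over terms.

We therefore have a condition $p$, an ordinal $\gamma<\rho$ and formulas
$\Phi_{\xi\zeta}$ ($\xi<\tau$, $\zeta<\kappa$) of rank at most $\gamma$, with
two properties. First, $\Phi_{\xi\zeta}$ and $\Phi_{\xi\zeta'}$ are
contradictory if $\zeta\ne\zeta'$. Second, $p$ forces that
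$\{(\xi,\zeta)\mid\Phi_{\xi\zeta}\}$ is a cofinal map from $\tau$ to
$\kappa$. Put $Q^n=Q^n_\gamma\setminus\{0\}$ and
$$\Delta=\{(\xi,s,\zeta)\mid s\in\textstyle\prod_nQ^n\text{ and $s$ forces }
\Phi_{\xi\zeta}\}.$$
After renaming the elements of the $Q^n$, we may fix a limit
$\theta\in(\lambda,\rho)$ such that $\lan Q^n\mid n<\omega\ran$ and $\Delta$
belong to $V_\theta$. For $X\subseteq V_\theta$ let
$$r_n(X)=p_n\wedge\bigwedge\Bigl\{\neg\bigvee Y\ \vee\ \bigvee(Y\cap X)
\Bigm| Y\in X,\ Y\subseteq Q^n\Bigr\}.$$

\noi
\emph{Claim.} For each $n$, $r_n(X)\ne0$ for $\cW_\theta$-almost all $X$.

\bs

\noi
\emph{Proof of Claim.} Otherwise $r_n(X)=0$ on a set $S\in\cW_\theta$. Let
$G_n$ be $\bB_n$-generic with $p_n\in G_n$. In the extension choose $F$ so
that $F(Y)\in Y\cap G_n$ whenever $Y\in V_\theta$ is a subset of $Q^n$ which
meets $G_n$. Some $X\in S$ is closed under $F$. Then $r_n(X)$ is the meet of
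a ground model set of elements of $G_n$, so it belongs to $G_n$. This
contradiction proves the Claim.

\bs

By countable completeness and fineness there is a $\kappa$-full $X$,
containing $\tau$, $\Delta$ and $\lan Q^n\mid n<\omega\ran$, for which $r=\lan
r_n(X)\mid n<\omega\ran$ is a condition. Suppose that $b\le r$ forces
$\Phi_{\xi\zeta}$. We show that $\zeta\in X$. This will finish the proof, as
$r\le p$ and $X\cap\kappa$ is bounded in $\kappa$.

Apply (F1) to the set of pairs $(n,q)\in X$ with $q\in Q^n$ and $q\wedge
b_n\ne0$. We obtain a sequence $\lan Z_n\mid n<\omega\ran\in X$ such that
$Z_n\subseteq Q^n$ and
$$(*)\qquad\text{for $q\in Q^n\cap X$:}\quad q\in Z_n\iff q\wedge b_n\ne0.$$
Let $s^*=h_\gamma(b)$. By Lemma \ref{rank}, $(\xi,s^*,\zeta)\in\Delta$. Also
$s^*_n\in Z_n$ for each $n$. For if not, then $s^*_n$ belongs to
$Y=Q^n\setminus Z_n\in X$, so $b_n\le\bigvee Y$. As $b_n\le r_n(X)$, this
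gives $b_n\le\bigvee(Y\cap X)$. So $b_n$ is compatible with an element of
$Y\cap X$, contrary to $(*)$.

Now $\xi\in X$. By elementarity there are $s,\zeta'\in X$ with
$s\in\prod_nZ_n$ and $(\xi,s,\zeta')\in\Delta$. By $(*)$, $s$ is compatible
with $b$. Hence $\zeta=\zeta'\in X$. $\Box$

\heading{Reducing the size of the forcing}

We need two known tools. The first is almost disjoint coding \cite{js}. Let
$\tau$ be regular with $2^{<\tau}=\tau$, let $\lan
a_\xi\mid\xi<\tau^+\ran$ be unbounded subsets of $\tau$ with pairwise bounded
intersections, and let $D\subseteq\tau^+$. Then there is a $\tau$-closed,
$\tau$-linked forcing whose extension is generated by a set $e\subseteq\tau$
such that $\xi\in D$ iff $e\cap a_\xi$ is bounded in $\tau$.

The second is the strong form of Jensen's covering lemma (see
\cite{covering}), relativised to a real $x$:

\bs

\noi
\emph{If $x^\#$ does not exist, then there is a class $\mathcal C\subseteq
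L[x]$ such that each uncountable set of ordinals is contained in a member of
$\mathcal C$ of the same size, and $\mathcal C$ is closed under unions of
increasing sequences whose length has uncountable cofinality.}

\begin{thm} \label{small}
Let $k\le m$. Suppose that $\Nec_k\chi$ holds in a set-generic extension of
$M_x$ with the same $\aleph_1,\dots,\aleph_k$. Then there are a real
$y\ge_Tx$ and a forcing $P\in M_y$ such that in $M_y$: $P$ is a preorder on
an ordinal $\le\omega_k$, it is definable over $H(\omega_{m+1})$ from $y$
alone, it preserves cardinals, and it forces $\Nec_k\chi$.
\end{thm}

\noi
\emph{Proof.} Write $M=M_x$. Choose a preorder $P_0\in M$ on a cardinal
$\sigma\ge\omega_k$ of $M$ which preserves $\aleph_1,\dots,\aleph_k$ and
forces $\Nec_k\chi$.

If $k\le1$, force with $P_0$ and then with $\Col(\omega_k,\sigma)$. The
result is constructible from a subset of $\omega_k$. When $k=1$, code this
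set into a real using an almost disjoint family from $M$. In both cases we
reach a model $M_y$, $y\ge_Tx$, which satisfies $\Nec_k\chi$. So $P$ can be
trivial.

Now let $k\ge2$. In $M$ form the iteration
$$\mathbb Q=\bA_0*\dots*\bA_{k-1}*\Col(\omega_k,\sigma)*\bD_{k-1}*\dots*\bD_0.$$
Here $\bA_i$ is the Cohen forcing consisting of the partial functions from
$\omega_{i+1}\times\omega_i$ to $\omega_i$ of size less than $\omega_i$. Let
$P$ be the pullback of $P_0$ along the generic surjection from $\omega_k$
onto $\sigma$. Let $D_k\subseteq\omega_k$ code $P$ together with the generics
for the $\bA_i$ and for the collapse. The forcing $\bD_i$ codes $D_{i+1}$
into a set $D_i\subseteq\omega_i$, using the $L[x]$-least suitable almost
disjoint family. The $\bA_i$ preserve GCH, so $2^{<\omega_i}=\omega_i$ holds
when $\bD_i$ is reached.

If $H$ is $\mathbb Q$-generic over $M$, then $\aleph_1,\dots,\aleph_k$ are
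preserved and $M[H]=M_y$, where $y=x\oplus D_0$. Decoding $D_1,\dots,D_k$ in
turn defines $P$ from $y$ over the $H(\omega_{m+1})$ of $M_y$.

The point of the $\bA_i$ is to make the next lemma true. The idea that a
Cohen forcing can absorb a closed forcing which follows it is due to
Mitchell; see \cite{approx}.

\begin{lem} \label{absorb}
Let $M^*$ be an outer model of $M$ with the same $\aleph_1,\dots,\aleph_k$,
and let $H$ be generic over $M^*$ for the forcing $\mathbb Q$ of $M$. Then
$M^*[H]$ has the same $\aleph_1,\dots,\aleph_k$.
\end{lem}

\noi
\emph{Proof.} We show by induction on $i<k$ that $\kappa=\omega_{i+1}^M$ is
regular in $M^*[H]$. Let $\tau=\omega_i^M$. Let $W$ and $W^*$ be the
extensions of $M$ and $M^*$ by the generic for $\bA_0*\dots*\bA_{i-1}$. This
forcing has a dense subset of size at most $\tau$, so $\kappa$ is regular in
$W^*$. So is $\tau$, by induction. In $W$, the rest of $\mathbb Q$ has the
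form $\bA*\dot\bC*\bD_i*\dots*\bD_0$, where $\bA=\bA_i$ and $\dot\bC$ is
forced to be $\kappa$-closed. The forcings $\bD_i,\dots,\bD_0$ are
$\tau$-linked, and remain so in any larger model. So it suffices to show that
no condition $(a_0,\dot c_0)$ of $\bA*\dot\bC$ forces over $W^*$ that a name
$\dot f$ denotes a cofinal map from $\tau$ to $\kappa$.

Work in $W^*$, where $x^\#$ does not exist, by the minimality of $M_x$. Choose
a large $\theta$ of cofinality greater than $\kappa$ such that $V_\theta$
reflects the relevant facts, including the covering property of $\mathcal
C$. We claim that there is $X\prec V_\theta$ of size $\tau$, including $\tau$
and containing any finitely many given parameters, such that

\bs

\noi
\emph{$X\cap\theta\in W$, and $X$ contains each sequence in $W$ of length
less than $\tau$ with values in $X\cap\theta$.}

\bs

\noi
If $\tau>\omega$, let $X$ be the union of an increasing chain $\lan
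X_\alpha\mid\alpha<\tau\ran$ of elementary submodels of size $\tau$, with
$\tau\subseteq X_0$ and with parameters defining $W$ in $X_0$. Choose it so
that $X_\alpha\cap\theta\subseteq Z_\alpha\in X_{\alpha+1}$ for an increasing
sequence of sets $Z_\alpha\in\mathcal C$ of size $\tau$. Then $X\cap\theta$ is
the set of ordinals in $\bigcup_\alpha Z_\alpha$, so it belongs to $M$. A
sequence of length less than $\tau$ from $X\cap\theta$ lies within some
$Z_\alpha$. As $\kappa$ is a cardinal of $W^*$, $Z_\alpha$ has size $\tau$ in
$W$. Thus $(Z_\alpha^{<\tau})^W$ is an element of $X$ of size $\tau$, and
hence a subset of $X$.

If $\tau=\omega$, first build $X'$ of size $\omega_1$ in the same way, with
$X'\cap\theta\in M$. As $k\ge2$, $M$ has an enumeration of $X'\cap\theta$ of
length $\omega_1$. Take a countable $X\prec X'$ such that $X\cap\theta$ is
the range of an initial segment of this enumeration. This proves the claim.

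\bs

Take such an $X$ containing $\bA*\dot\bC$, $(a_0,\dot c_0)$, $\dot f$, and
wellorders in $W$ of $\bA$ and of the set of names used for elements of
$\dot\bC$. Let $\delta=X\cap\kappa$. Then $X\cap\bA$ is $\bA\res\delta$, the
set of conditions with domain contained in $\delta\times\tau$. Moreover $W$
contains a list $\lan\dot c_\nu\mid\nu<\tau\ran$ of those names for elements
of $\dot\bC$ which lie in $X$.

Let $g$ be $\bA$-generic over $W^*$ with $a_0\in g$. Put $\nu\preceq\nu'$ iff
$\dot c_\nu^g\le\dot c_{\nu'}^g$. By elementarity, each instance of this
relation is decided by densely many conditions of $\bA\res\delta$. So
$\preceq$ belongs to $W[g\res\delta]$. Every $\preceq$-descending sequence in
$W[g]$ of length less than $\tau$ has a lower bound. Indeed, it belongs to
$W$, so the corresponding sequence of names belongs to $X$, and $X$ contains a
name forced to be a lower bound for that sequence provided it descends.

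For $\xi<\tau$ let $I_\xi$ be the set of $\nu$ such that for some $a\in
g\res\delta$, $(a,\dot c_\nu)$ forces $\dot f(\xi)<\delta$ over $W^*$. This
set belongs to $W^*[g\res\delta]$. Every condition in $X$ has an extension in
$X$ which decides $\dot f(\xi)$, necessarily with a value below $\delta$. So
$I_\xi$ is $\preceq$-dense, by the genericity of $g\res\delta$.

Let $u(\alpha)=(\bigcup g)(\delta,\alpha)$. Then $u$ is generic over
$W^*[g\res\delta]$ for $(\tau^{<\tau})^W$. In $W[g]$ define a descending
sequence $\lan\nu_\alpha\mid\alpha<\tau\ran$. Start with $\nu_0=0$. Let
$\nu_{\alpha+1}=u(\alpha)$ if $u(\alpha)\preceq\nu_\alpha$, and
$\nu_{\alpha+1}=\nu_\alpha$ otherwise. At limits take the least ordinal which
is a lower bound. As $\nu_\alpha$ is determined by $u\res\alpha$ and
$\preceq$, the genericity of $u$ ensures that the sequence meets every
$I_\xi$. The conditions $\dot c^g_{\nu_\alpha}$ have a lower bound in
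$\dot\bC^g$, since this forcing is $\kappa$-closed in $W[g]$. That lower
bound extends $\dot c_0^g$ and forces over $W^*[g]$ that the range of $\dot
f$ is contained in $\delta$. $\Box$ (Lemma \ref{absorb})

\bs

To finish, let $G$ be any $P_0$-generic over $M_y=M[H]$. Then $H$ is generic
over $M[G]$. By the lemma, $M_y[G]=M[G][H]$ has the same
$\aleph_1,\dots,\aleph_k$ as $M[G]$, and so it satisfies $\Nec_k\chi$. In
$M_y$ the forcings $P$ and $P_0$ are equivalent, and $P$ preserves the
cardinals above $\aleph_k$ because of its size. $\Box$

\heading{A minimal model generic over large cardinals}

For a model $N$ we write $N_\theta$ for the $V_\theta$ of $N$.

\begin{thm} \label{ground}
Assume the hypothesis of Theorem \ref{main} and let $b$ be a real. Then
there is a model $N$ containing $b$, and there are in $N$ inaccessibles
$\kappa_1<\dots<\kappa_m=\lambda<\rho$, a family of ultrafilters
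$\cW_{i,\theta}$, a forcing $R$ and a name $\dot y$, such that:\\
(a) In $N$, for $1\le i\le m$ and limit $\theta\in(\lambda,\rho)$,
$\cW_{i,\theta}$ is a countably complete fine ultrafilter on the
$\kappa_i$-full subsets of $N_\theta$.\\
(b) If $G$ is $R$-generic over $N$, then $y=\dot y^G$ is a real, $y\ge_Tb$,
$N[G]=M_y$, and $\kappa_i=\aleph_i$ in $M_y$ for $1\le i\le m$.\\
(c) The members of each $\cW_{i,\theta}$ are stationary in every outer model
of $N[G]$ with the same $\aleph_1,\dots,\aleph_m$.\\
(d) In $N$, $R*\dot Q$ has the regressive $\rho$-cc whenever $\dot Q$ names
a forcing of size at most $\lambda$.
\end{thm}

\noi
\emph{Proof.} We add chains of full sets and then code the result by a real.
Cheng and Schindler \cite{cs} follow a similar plan, at $\omega_1$ and over
$L$, to force Harrington's principle.

Let $\kappa_1<\dots<\kappa_m=\lambda$ be supercompact and let $\rho^*$ be the
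next inaccessible. For each $i$ fix a normal fine ultrafilter on
$P_{\kappa_i}(V_{\rho^*})$. For limit $\theta\in(\kappa_i,\rho^*)$ let
$U_{i,\theta}$ be its projection to $P_{\kappa_i}(V_\theta)$. If $j$ is the
ultrapower map, then $j[V_\theta]$ is $j(\kappa_i)$-full in the ultrapower.
So $U_{i,\theta}$ concentrates on $\kappa_i$-full sets.

Let $C$ be the set of $\eta\in(\lambda,\rho^*]$ with $|V_\eta|=\eta$. Choose
$B^*\subseteq\rho^*$ so that for each $\eta\in C$, $B^*\cap\eta$ codes
$V_\eta$ and the sequence of the $U_{i,\theta}$, $\theta<\eta$. Let $\rho$ be
the least element of $C$ such that for some $\mu>\rho$,
$L_\mu[B^*\cap\rho]$ satisfies ZFC and ``$\rho$ is regular''. The second
inaccessible shows that $\rho$ exists. Take the least such $\mu$ and put
$B=B^*\cap\rho$.

Let $N$ be the transitive collapse of a countable elementary submodel of
$L_\mu[B]$ containing $b$, $B$, $\rho$ and the $\kappa_i$. From now on our
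symbols denote the collapsed objects, and $N=L_\mu[B]$. In $N$, $\rho$ is
inaccessible. For $D\subseteq\xi<\mu$, a \emph{level of $D$ above $\xi$} is an
ordinal $\beta\in(\xi,\mu]$ such that $L_\beta[D]\models{\rm ZFC}$. The
choice of $\rho$ and $\mu$ gives:

\bs

\noi
(N1) If $\eta\in C\cap\rho$ and $\beta$ is a level of $B\cap\eta$ above
$\eta$, then $\eta$ is singular in $L_\beta[B\cap\eta]$.\\
(N2) The only level of $B$ above $\rho$ is $\mu$.

\bs

Define $\cW_{i,\theta}$ in $N$ by downward recursion on $i$. Let
$\cW_{m,\theta}$ be $U_{m,\theta}$, restricted to the full sets. For $i<m$, put
$S$ in $\cW_{i,\theta}$ iff for $\cW_{i+1,\theta}$-almost all $Y$,
$$S_Y=\{\bar X\subseteq N_{\theta_Y}\mid\pi_Y^{-1}[\bar X]\in S\}\in
U_{i,\theta_Y}.$$
For almost all $Y$ we have $\kappa_i\in Y$. Then
$\kappa_i<\theta_Y<\kappa_{i+1}$, and $\pi_Y^{-1}$ sends $\kappa_i$-full sets
to $\kappa_i$-full sets. Part (a) follows.

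\bs

Put $\kappa_0=\omega$ and $\kappa_{m+1}=\rho$. Let
$R_0=\Col(\omega,{<}\kappa_1)$ and $R_i=R_{i-1}*\dot T_i$ for $1\le i\le m$,
with generics $G_i$. In $N[G_{i-1}]$, $T_i$ is the product, with supports of
size less than $\kappa_i$, of the following forcings $T_{i,\theta}$, for limit
$\theta\in(\kappa_i,\kappa_{i+1})$.

A condition in $T_{i,\theta}$ is a pair $(c,S)$. Here $S\in U_{i,\theta}$, and
$c=\lan Z_\xi\mid\xi\le\alpha\ran$, $\alpha<\kappa_i$, is a continuous, weakly
increasing chain of subsets of $N_\theta$ of size less than $\kappa_i$. An
extension of $(c,S)$ may lengthen $c$ and shrink $S$, subject to the demand
that $Z_\xi\in S$ for each new index $\xi$ of cofinality $\kappa_{i-1}$.

\begin{lem} \label{chains}
$R_i$ is $\kappa_{i+1}$-cc and has a dense subset of size $\kappa_{i+1}$. It
forces $\kappa_j=\aleph_j=2^{<\kappa_j}$ for $j\le i+1$. For $i\ge1$, $T_i$
adds no sequence of ordinals of length less than $\kappa_i$, and its
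$\theta$-th generic chain has length $\kappa_i$ and union $N_\theta$.
\end{lem}

\noi
\emph{Proof.} We use induction on $i$, identifying each $R_i$ with a dense
subset of the stated size. The case $i=0$ is standard. Let $i\ge1$,
$\kappa=\kappa_i$, $\tau=\kappa_{i-1}$ and $G=G_{i-1}$, and work in $N[G]$.

By the $\kappa$-cc, a subset of $N$ of size less than $\kappa$ is covered by
a set in $N$ of size less than $\kappa$. Hence $U_{i,\theta}$ generates a
$\kappa$-complete filter, and so $T_i$ is $\tau$-closed. Also, each subset of
$N_\theta$ of size less than $\kappa$ is contained in a member of any given
$S\in U_{i,\theta}$. By repeating such a member we can extend a chain to any
length below $\kappa$, while covering any given element of $N_\theta$.

The factors of $T_i$ have size less than the inaccessible $\kappa_{i+1}$. So
$T_i$ has size $\kappa_{i+1}$ and is $\kappa_{i+1}$-cc, by the
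$\Delta$-system lemma. Everything now follows once we show that $T_i$ adds no
$\tau$-sequence of ordinals. By the chain condition, it is enough to prove this
for the product $T$ of the factors with index below some
$\theta^*<\kappa_{i+1}$.

Let a condition $t\in T$ and a sequence of $\tau$ open dense sets be given.
Take $\theta\in(\theta^*,\kappa_{i+1})$ such that $N_\theta\prec
N_{\kappa_{i+1}}$ contains $\tau$, the iteration $R_{i-1}$, the sequence $\lan
U_{i,\zeta}\mid\zeta<\theta^*\ran$, and names for $T$ and the given objects.
The ultrafilter $U_{i,\theta}$ is normal and projects to each of these
$U_{i,\zeta}$. So $N$ has a $\kappa$-full $Y\prec N_\theta$ which contains all
of these and satisfies
$$Y\cap N_\zeta\in S\quad\text{whenever $\zeta\in Y\cap\theta^*$ and $S\in
Y\cap U_{i,\zeta}$.}$$
Let $\delta=Y\cap\kappa$. Then $Y[G]\prec N_\theta[G]$ has size $\tau$, and
$Y[G]\cap N=Y$ by the $\kappa$-cc.

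Each sequence of length less than $\tau$ from $T\cap Y[G]$ belongs to
$Y[G]$. This is trivial if $i=1$. If $i>1$, let $a\in Y$ be a set of names
which has a name for every element of $T$, and choose a sequence of names in
$Y\cap a$ for the given conditions. By induction that sequence lies in
$N[G_{i-2}]$. As $|R_{i-2}|=\tau<\delta$, it has a name which is coded by a
subset of $\tau\times(Y\cap a)\times R_{i-2}$ of size at most $\tau$ in $N$.
By (F2) this name belongs to $Y$.

We can therefore build a descending $\tau$-sequence in $T\cap Y[G]$, starting
with $t$, which meets every dense set in $Y[G]$. The indices it uses are those
in $Y\cap\theta^*$. At such an index $\zeta$, its chains combine to a chain of
length $\delta$ with union $Y\cap N_\zeta$, and its second components belong
to $Y\cap U_{i,\zeta}$. Add $Y\cap N_\zeta$ as the $\delta$-th term of the
chain, and take $\bigcap(Y\cap U_{i,\zeta})\in U_{i,\zeta}$ as the second
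component. By the choice of $Y$ this defines a lower bound for the sequence.
It lies in all the given dense sets. $\Box$ (Lemma \ref{chains})

\begin{lem} \label{robust}
Let $W$ be an outer model of $N[G_m]$ with the same
$\aleph_1,\dots,\aleph_m$. Then every member of every $\cW_{i,\theta}$ is
stationary in $W$.
\end{lem}

\noi
\emph{Proof.} First let $S\in U_{i,\theta}$, where $\theta<\kappa_{i+1}$, and
let $\lan Z_\xi\mid\xi<\kappa_i\ran$ be the generic chain for $T_{i,\theta}$.
By density, $Z_\xi\in S$ for all sufficiently large $\xi$ of cofinality
$\kappa_{i-1}$. For any $F:N_\theta\to N_\theta$ in $W$, the $\xi$ such that
$Z_\xi$ is closed under $F$ form a club in $\kappa_i$. So $S$ is stationary
in $W$. This gives the lemma for $i=m$.

Now let $i<m$, $S\in\cW_{i,\theta}$ and $F\in W$. By downward induction there
is a $Y$ closed under $F$ with $S_Y\in U_{i,\theta_Y}$. By the previous
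paragraph some $\bar X\in S_Y$ is closed under $\pi_YF\pi_Y^{-1}$. Then
$\pi_Y^{-1}[\bar X]\in S$ is closed under $F$. $\Box$ (Lemma \ref{robust})

\bs

It remains to code $N[G_m]$ by a real, leaving no level below $\mu$. The
technique is that of \cite{js} and \cite{bjw}. We give the argument because
we need to control the chain condition. Call $D\subseteq\tau^+$
\emph{reshaped} if for every $\xi\in(\tau,\tau^+)$ and every level $\beta$ of
$D\cap\xi$ above $\xi$, $L_\beta[D\cap\xi]\models|\xi|\le\tau$.

\begin{lem} \label{coding}
Work in a model $L_\mu[D]$ in which $\tau$ is regular, $2^{<\tau}=\tau$ and
$D\subseteq\tau^+$. Suppose that $\mu$ is the only level of $D$ above
$\tau^+$.\\
(i) There is a forcing of size $\tau^+$, adding no $\tau$-sequences, whose
extension is $L_\mu[D']$ for a reshaped $D'\subseteq\tau^+$ whose only level
above $\tau^+$ is $\mu$.\\
(ii) If $D$ is reshaped, then there is a $\tau$-closed, $\tau$-linked forcing
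whose extension is $L_\mu[D']$ for a set $D'\subseteq\tau$ whose only level
above $\tau$ is $\mu$.
\end{lem}

\noi
\emph{Proof.} (i) Let $\kappa=\tau^+$. By condensation
$H(\kappa)=L_\kappa[D]$. A condition is a function $s:\eta\to2$, $\eta<\kappa$,
such that whenever $\tau<\xi\le\eta$ and $\xi<\beta\le\mu$,
$$L_\beta[D\cap\xi,s\res\xi]\models{\rm ZFC}\quad\text{implies}\quad
L_\beta[D\cap\xi,s\res\xi]\models|\xi|\le\tau.$$
Conditions are ordered by extension. A condition can be extended to any
length $\eta'<\kappa$ by using its next $\tau$ values to code a wellorder of
type at least $\eta'$. Let $D'$ be the join of $D$ with the generic. Only
distributivity needs proof.

Let a condition $s_0$ and open dense sets $E_\alpha$, $\alpha<\tau$, be given.
Let $\mathcal M$ be $L_{\kappa^+}[D]$ with constants for $D$, the forcing,
$s_0$ and $\lan E_\alpha\mid\alpha<\tau\ran$. Let $K$ be the club of those
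$\delta\in(\tau,\kappa)$ such that the hull of $\delta$ in $\mathcal M$ meets
$\kappa$ in $\delta$. For $\delta\in K$ this hull collapses to a structure
$\mathcal M_\delta$ with universe $L_{\beta_\delta}[D\cap\delta]$.

Given $s_\alpha$, let $\delta_\alpha\in K$ be least with $s_\alpha\in
L_{\delta_\alpha}[D]$. Let $s_{\alpha+1}$ be the $L[D]$-least extension of
$s_\alpha$ in $E_\alpha$ of length greater than $\delta_\alpha$. At a limit
$\alpha\le\tau$ let $s_\alpha$ be the union, which has length
$\delta=\sup_{\gamma<\alpha}\delta_\gamma\in K$. We have to check the
requirement on $s_\alpha$ at $\xi=\delta$.

Suppose that $\beta>\delta$ and $L_\beta[D\cap\delta,s_\alpha]\models{\rm
ZFC}$. Then $\beta$ is a level of $D\cap\delta$ above $\delta$. No such level
is less than $\beta_\delta$, by elementarity. Nor is $\beta_\delta$ one, as
$\mathcal M_\delta$ has a largest cardinal. So $\mathcal M_\delta\in
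L_\beta[D\cap\delta]$. From $\mathcal M_\delta$ this model computes
$K\cap\delta$, and then the whole recursion below $\alpha$. It therefore sees
that $\delta$ has cofinality at most $\tau$. Since $\delta$ is the $\tau^+$ of
$\mathcal M_\delta$, it sees that $|\delta|\le\tau$.

\bs

(ii) Let $E\subseteq\tau$ code an enumeration of $2^{<\tau}$ of length $\tau$.
For $\xi<\tau^+$ let $f_\xi$ be the least element of $2^\tau$ in
$L_\mu[E,D\cap\xi]$ which differs from all $f_\eta$, $\eta<\xi$. If
$\beta>\max(\xi,\tau)$ and $L_\beta[E,D\cap\xi]\models{\rm ZFC}$, then
$|\xi|\le\tau$ in this model, as $D$ is reshaped. By induction on $\xi$ it
follows that $f_\xi$ exists, and that every such model computes $\lan
f_\eta\mid\eta\le\xi\ran$ correctly. Let $a_\xi$ be the set of indices of the
proper initial segments of $f_\xi$. Use these almost disjoint sets to code $D$
by a set $e\subseteq\tau$, and let $D'$ be the join of $E$ and $e$.

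Let $\beta$ be a level of $D'$ above $\tau$. From $D\cap\xi$ the model
$L_\beta[D']$ finds $a_\xi$, and from $a_\xi$ and $e$ it decides whether
$\xi\in D$. By recursion it recovers $D\cap\xi$ for all $\xi<\beta$ with
$\xi\le\tau^+$. Hence each of its ordinals below $\tau^+$ has size at most
$\tau$ in it. As it satisfies ZFC, we must have $\beta>\tau^+$. So $D\in
L_\beta[D']$, and therefore $\beta=\mu$. $\Box$ (Lemma \ref{coding})

\bs

In $N[G_m]$ we have $\rho=\lambda^+$. Let $D\subseteq\rho$ be the join of
three sets: $B$, a code for $G_m$, and a set whose restriction to
$[\eta,\eta+\lambda)$, for each $\eta\in(C\cap\rho)\cup\{\lambda\}$, codes a
wellorder of $\lambda$ whose type is the next element of $C$. Then
$N[G_m]=L_\mu[D]$, and by (N2) the only level of $D$ above $\rho$ is $\mu$.

The set $D$ is already reshaped. For the least counterexample $\xi$ would be
the $\lambda^+$ of a ZFC model $L_\beta[D\cap\xi]$. By (N1), $\xi\notin C$.
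Let $\eta$ be the largest element of $C\cup\{\lambda\}$ below $\xi$. Then
$\eta+\lambda<\xi$, so the model has a wellorder of $\lambda$ of type greater
than $\xi$, which is absurd.

Apply Lemma \ref{coding}(ii) with $\tau=\lambda$. Then apply (i) followed by
(ii) for $\tau=\kappa_{m-1},\dots,\kappa_0$ in turn. Each step preserves
cardinals and adds no bounded subset of its $\tau$. At the end we have a real
$D'$ whose only level above $\omega$ is $\mu$. Let $R$ be $R_m$ followed by
these forcings, and let $y=D'\oplus b$. Then (b) holds, and (c) follows from
Lemma \ref{robust}.

\bs

For (d), observe that $R*\dot Q$ is $R_{m-1}*\dot T_m$ followed by finitely
many $\lambda$-linked forcings. Let conditions $p_\alpha=(r_\alpha,\dot
t_\alpha,\dots)$, $\alpha\in\Gamma$, be given. Strengthen them, working
backwards from the last coordinate, so that for each of the $\lambda$-linked
coordinates the earlier ones decide the index of a linked set containing it.

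As $|R_{m-1}|=\lambda$, there is $u_\alpha\in N$ of size at most $\lambda$
which is forced to contain the support of $\dot t_\alpha$. For $\theta\in
u_\alpha$ choose a name $\dot t_\alpha(\theta)$ for the entry at $\theta$, if
there is one, of rank less than the next element of $C$ above $\theta$. Let
$f(\alpha)$ consist of $r_\alpha$, the sequence $\lan\dot
t_\alpha(\theta)\mid\theta\in u_\alpha\cap\alpha\ran$, and the indices of the
linked sets.

Consider the club of limit points $\beta$ of $C$ such that
$u_\alpha\subseteq\beta$ for all $\alpha\in\Gamma\cap\beta$. If
$\beta\in\Gamma$ is in this club, then $u_\beta\cap\beta$ is bounded in
$\beta$, so $f(\beta)\in N_\beta$. If $\alpha<\beta$ are two such ordinals and
$f(\alpha)=f(\beta)$, then $u_\alpha\cap u_\beta\subseteq\alpha$. So $\dot
t_\alpha$ and $\dot t_\beta$ are forced to agree on their common support. The
remaining coordinates can be amalgamated one after another. Thus $p_\alpha$
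and $p_\beta$ are compatible. $\Box$

\heading{The model of the maximality principle}

\noi
\emph{Proof of Theorem \ref{max}.} There is an inaccessible, so $M_y$ exists
for every real $y$. Let $P^y_e$ be the set which the $e$-th formula defines
from $y$ over the $H(\omega_{m+1})$ of $M_y$, provided that in $M_y$ this is a
cardinal-preserving preorder on an ordinal $\le\omega_m$. Otherwise let
$P^y_e$ be the trivial forcing. For each triple $t=(k,\chi,e)$ with $k\le m$,
put
$$\mathcal A_t=\{y\mid P^y_e\text{ forces }\Nec_k\chi\text{ over }M_y\}.$$
Consider Martin's game in which I plays a real $y$ and II plays a real $z$,
digit by digit, and I wins iff $y\in\mathcal A_t$ and $z\le_Ty$. It is
projective, and hence determined \cite{ms}. Let $b$ code a list which gives,
for each $t$, the winner and a winning strategy $\sigma_t$. Then:

\bs

\noi
(1) If II is the winner, no $y\ge_Tb$ belongs to $\mathcal A_t$, as playing
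such a $y$ would defeat $\sigma_t$.\\
(2) If I is the winner and $z\ge_Tb$, then I's response $\sigma_t*z$ belongs
to $\mathcal A_t$ and is Turing equivalent to $z$.

\bs

Apply Theorem \ref{ground} to $b$. In $N$ enumerate the triples won by I as
$t_n=(k_n,\chi_n,e_n)$, $n<\omega$. Let $\dot Q_n$ be an $R$-name for
$$P^{\,\sigma_{t_n}*\dot y}_{e_n}.$$
The sequence of these names can be chosen in $N$, because $b\in N$ and the
definition of $P^y_e$ in $M_y$ is uniform in $e$. By (2), $R$ forces that $\dot
Q_n$ has size at most $\lambda$, preserves cardinals and forces
$\Nec_{k_n}\chi_n$.

Let $P_n=R*\dot Q_n$ and force over $N$ with the full support product of the
$P_n$. Let $y_n$ be the value of $\dot y$ in the $n$-th factor, and let
$A_n\subseteq\lambda$ code $y_n$ and the generic for $Q_n$. The extension of
$N$ by the $n$-th factor is then $W_n=L_\mu[A_n]$. It satisfies
$\Nec_{k_n}\chi_n$, and in it $\kappa_i=\aleph_i$ for $i\le m$. Put
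$$V=L_\mu[A],\qquad\text{where }A=\{(n,\xi)\mid\xi\in A_n\}.$$
By parts (a), (c) and (d) of Theorem \ref{ground}, Theorem \ref{product}
applies in $N$ with $\kappa=\kappa_i$, for each $i$ with $1\le i\le m$. So
$\kappa_i=\aleph_i$ in $V$ as well. The model $V$ lies between $N$ and a
set-generic extension of $N$. Hence it is set-generic over $M_{y_0}$ and over
each $W_n$. It follows that $V$ is generic over a real, and that it satisfies
$\Nec_{k_n}\chi_n$ for every $n$.

Finally, let $V^*$ be an outer model of $V$ with the same
$\aleph_1,\dots,\aleph_k$, which satisfies $\Nec_k\chi$ and is set-generic
over $L_\mu[x]$ for a real $x$. Replacing $x$ by $x\oplus y_0$, we may assume
that $x\ge_Ty_0\ge_Tb$. Then $L_\mu[x]=M_x$. This model lies between $M_{y_0}$
and $V^*$, so it has the same $\aleph_1,\dots,\aleph_k$ as $V^*$. Theorem
\ref{small} gives $y\ge_Tx$ and $e$ with $y\in\mathcal A_{(k,\chi,e)}$. By (1),
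$(k,\chi,e)$ is one of the $t_n$. Therefore $V\models\Nec_k\chi$. $\Box$

\bs

\noi
\emph{Remarks.} (a) The conclusion of Theorem \ref{max} passes to
set-generic extensions of $V$ with the same $\aleph_1,\dots,\aleph_m$. So
Theorem \ref{main} is compatible with Martin's Axiom and an arbitrarily large
continuum.\\
(b) The construction never has to choose between two requirements. Suppose
that a $\Sigma_1$ statement about $\omega_1,\dots,\omega_m$ can be forced over
$M_x$, preserving these cardinals, for a Turing-cofinal set of $x$. Then it
holds in $V$. Thus all such statements are true together, and no two of them
contradict each other.\\
(c) The finiteness of $m$ is used in the downward recursion which defines the
$\cW_{i,\theta}$ and in Lemma \ref{robust}. It is also used in the codings,
which never pass through a singular cardinal. The restriction on $V^*$ is
needed to apply Theorem \ref{small}, and through it to obtain the chain
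condition in Theorem \ref{product}.

\bs

\noi
\emph{Question.} Is the SIMH for set-generic extensions consistent when the
parameter $\aleph_\omega$ is allowed? Is the SIMH for the parameter $\omega_2$
consistent when arbitrary outer models are allowed?

\begin{thebibliography}{99}

\bibitem{bjw} A. Beller, R. Jensen and P. Welch, \emph{Coding the Universe},
London Math. Soc. Lecture Note Series 47, Cambridge University Press, 1982.

\bibitem{cs} Y. Cheng and R. Schindler, Harrington's principle in higher
order arithmetic, \emph{J. Symbolic Logic} 80 (2015), 477--489.

\bibitem{imh} S.-D. Friedman, Internal consistency and the inner model
hypothesis, \emph{Bull. Symbolic Logic} 12 (2006), 591--600.

\bibitem{evidence} S.-D. Friedman, Evidence for set-theoretic truth and the
Hyperuniverse Programme, \emph{IfCoLog J. Logics and their Applications} 3
(2016).

\bibitem{fww} S.-D. Friedman, P. Welch and W. H. Woodin, On the consistency
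strength of the inner model hypothesis, \emph{J. Symbolic Logic} 73 (2008),
391--400.

\bibitem{gl} T. Gappo and A. Lietz, Separating maximality principles,
arXiv:2508.16506.

\bibitem{hamkins} J. D. Hamkins, A simple maximality principle, \emph{J.
Symbolic Logic} 68 (2003), 527--550.

\bibitem{jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{js} R. Jensen and R. Solovay, Some applications of almost disjoint
sets, in \emph{Mathematical Logic and Foundations of Set Theory},
North-Holland, 1970, 84--104.

\bibitem{magidor} M. Magidor, On the role of supercompact and extendible
cardinals in logic, \emph{Israel J. Math.} 10 (1971), 147--157.

\bibitem{ms} D. A. Martin and J. Steel, A proof of projective determinacy,
\emph{J. Amer. Math. Soc.} 2 (1989), 71--125.

\bibitem{approx} W. Mitchell, On the Hamkins approximation property,
\emph{Ann. Pure Appl. Logic} 144 (2006), 126--129.

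\bibitem{covering} W. Mitchell, The covering lemma, in \emph{Handbook of Set
Theory}, Springer, 2010, 1497--1594.

\bibitem{mv} R. Mohammadpour and B. Veli\v{c}kovi\'c, Guessing models and
the approachability ideal, \emph{J. Math. Logic} 21 (2021).

\bibitem{shelah} S. Shelah, A weak generalization of MA to higher cardinals,
\emph{Israel J. Math.} 30 (1978), 297--306.

\bibitem{sv} J. Stavi and J. V\"a\"an\"anen, Reflection principles for the
continuum, in \emph{Logic and Algebra}, Contemp. Math. 302, 2002, 59--84.

\bibitem{steel} J. Steel, Forcing with tagged trees, \emph{Ann. Math. Logic}
15 (1978), 55--74.

\end{thebibliography}

\end{document}
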